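\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Algebras as localizations of triangular matrices]
{Finitely presented algebras as localizations of triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{finitely presented algebras, universal localization, triangular matrix rings}
\maketitle

\tableofcontents

\section*{Introduction}

A finitely presented group can be recovered from a finite piece of its
multiplication table. The same holds for a finitely presented algebra $S$
over a field $k$, and here the finite piece can be stored in a finite
dimensional algebra. Suppose that the relations have degree at most $d$,
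and write $S_i$ for the span of the products of at most $i$ generators. The
multiplication $S_1\times S_{d-1}\to S_d$ is exactly what one needs in order
to multiply matrices in
\[
A~=~\begin{pmatrix} k&S_1&S_d\\ 0&k&S_{d-1}\\ 0&0&k\end{pmatrix}
~\subseteq~M_3(S).
\]
In Section 1 we show that inverting the two matrix units just above the
diagonal turns $A$ into $M_3(S)$ (Theorem \ref{main}), and that $A$ has
global dimension $\leqslant 2$ (Proposition \ref{gldim}).

This is a short proof of the theorem of Neeman, Ranicki and Schofield
\cite[Theorem 1.1 and Proposition 1.2]{NRS} that some matrix ring over $S$ is
a universal localization, at finitely many maps, of a finite dimensional
algebra of global dimension $\leqslant 2$. Their proof homogenizes the
presentation on a quiver with $d+1$ vertices, using $d$ copies of each
generator and further relations to tie the copies together. It then adjoins
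inverse arrows and rewrites the resulting presentation to identify a corner
of the localization with $S$. Their algebra need not embed in its
localization, and an embedding is obtained afterwards by passing to the
image, whose global dimension is shown to be finite
\cite[Theorem 1.3]{NRS}. A version of the quiver with three vertices appears
in \cite[\S\S3.1--3.2]{OAI}, where it is used to make $S$ act on an object of
a Verdier quotient. There one first adds generators to make the presentation
quadratic, and then homogenizes.

The proof given here needs no quiver, no homogenization and no change of
presentation. We never find generators and relations for $A$ or for its
localization. The universal property follows from two identities between
matrices, and the embedding is there from the start.

The ingredients are borrowed, and what we contribute is the shortcut. For
$d\geqslant2$, the algebra $A$ is formed from the first, second and last rows
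and columns of the image algebra of \cite[Theorem 1.3]{NRS}. The idea that
three rows force a map to be multiplicative comes from
\cite[Theorem 2.12]{NRS}, which treats triangular matrices with arbitrary
elements of $S$ off the diagonal. That ring is finite dimensional only when
$S$ is. Our observation is that the idea still works when the entries are
cut down to $S_1$, $S_{d-1}$ and $S_d$, so that the quiver can be bypassed.
The use of matrix units to compute a universal localization is standard;
see Sheiham \cite[\S\S3.1--3.2]{Sh}, who follows Bergman \cite{Be} and
generalizes examples of Schofield \cite{Sc}.

In Section 2 we apply the same method to the two particular algebras built
in \cite[Section 1]{NRS}, and so obtain Theorem 1.1, Proposition 1.2 and
Theorem 1.3 of that paper in their original form. No result of \cite{NRS} is
assumed.

\section{Triangular matrices}

Rings and their homomorphisms are unital, and $k$ is a field. The matrix
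units of any matrix ring are written $E_{ij}$.

Let $e,e'$ be idempotents in a ring $R$, and let $u\in eRe'$. Given a
homomorphism $f\colon R\to T$, an \emph{inverse} of $u$ in $T$ is an element
$v\in f(e')Tf(e)$ with
\[
f(u)v~=~f(e),\qquad vf(u)~=~f(e').
\]
It is unique if it exists. It exists precisely when the map of projective
modules $e'R\to eR$ given by $u$ becomes an isomorphism on tensoring with
$T$. If $\sigma$ is a set of such elements, $f$ is \emph{$\sigma$-inverting}
when each of them has an inverse in $T$. The \emph{universal localization}
$R\to\sigma^{-1}R$ is the $\sigma$-inverting homomorphism through which every
other one factors uniquely.

When $R$ is a $k$-algebra, the centralizer of $f(k)$ in $T$ contains $f(R)$,
and hence the inverses. In constructing a factorization we may replace $T$
by this centralizer, and so assume that $f$ is a homomorphism of
$k$-algebras.

By \emph{triangular units} in $R$ we mean elements $e_{ij}$, for
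$1\leqslant i\leqslant j\leqslant n$, such that
$e_{ij}e_{lm}=\delta_{jl}e_{im}$ and $\sum_i e_{ii}=1$. The set $\sigma$ will
always consist of the elements $e_{i,i+1}\in e_{ii}Re_{i+1,i+1}$. Here is the
standard fact about matrix units that we need.

\begin{lemma}\label{units}
Let $R$ be a $k$-algebra with triangular units $e_{ij}$, and let
$f\colon R\to T$ be a $\sigma$-inverting homomorphism of $k$-algebras. Then
$T$ can be identified with $M_n(B)$, for some $k$-algebra $B$, so that
$f(e_{ij})=E_{ij}$ for all $i\leqslant j$.
\end{lemma}

\begin{proof}
Put $p_i=f(e_{1i})$ and $B=p_1Tp_1$. The product
$e_{1i}=e_{11}e_{12}\cdots e_{i-1,i}$ has an inverse $q_i$ in $T$, since each
factor does. We have $p_iq_j=\delta_{ij}p_1$ and $\sum_iq_ip_i=1$. Hence
\[
t\mapsto(p_i\,t\,q_j)_{i,j},\qquad (b_{ij})\mapsto\sum_{i,j}q_i\,b_{ij}\,p_j
\]
are mutually inverse algebra isomorphisms between $T$ and $M_n(B)$. The
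first sends $f(e_{ij})$ to $E_{ij}$, because $p_lf(e_{ij})=\delta_{li}p_j$.
\end{proof}

Now fix a finitely presented algebra
\[
S~=~k\langle X\rangle/\langle Y\rangle,
\]
and an integer $d\geqslant1$ such that every element of $Y$ has degree at
most $d$. Let $S_i\subseteq S$ be the image of the polynomials of degree at
most $i$. These spaces are finite dimensional and $S_1S_{d-1}=S_d$, so
\[
A~=~\begin{pmatrix} k&S_1&S_d\\ 0&k&S_{d-1}\\ 0&0&k\end{pmatrix}
\]
is a finite dimensional subalgebra of $M_3(S)$. (If $S=0$, read $0$ for $k$.)
It has triangular units $E_{ij}$, and $\sigma=\{E_{12},E_{23}\}$.

\begin{theorem}\label{main}
The inclusion $A\subseteq M_3(S)$ is the universal localization at $\sigma$.
Thus
\[
\sigma^{-1}A~\cong~M_3(S).
\]
\end{theorem}

\begin{proof}
The inclusion is $\sigma$-inverting, with inverses $E_{21}$ and $E_{32}$.
These inverses and $A$ generate $M_3(S)$, since they give all the matrix
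units and the elements $xE_{12}$ for $x\in X$. So a $\sigma$-inverting
homomorphism $f\colon A\to T$ has at most one extension to $M_3(S)$.

To find one we may assume, by Lemma \ref{units}, that $T=M_3(B)$ and that
$f$ is $k$-linear with $f(E_{ij})=E_{ij}$ for $i\leqslant j$. As $f$ fixes the
diagonal units it acts entry by entry, say $f(sE_{ij})=f_{ij}(s)E_{ij}$. The
corner entry gives a linear map $\theta=f_{13}\colon S_d\to B$ with
$\theta(1)=1$. Apply $f$ to the identities
\begin{align}
E_{1i}\cdot sE_{ij}\cdot E_{j3}~&=~sE_{13}
 &&(i\leqslant j,\ sE_{ij}\in A),\label{slide}\\
xE_{12}\cdot sE_{23}~&=~xsE_{13}
 &&(x\in X,\ s\in S_{d-1}).\label{mult}
\end{align}
From \eqref{slide} we get $f_{ij}(s)=\theta(s)$, so $f$ applies $\theta$ to
every entry. From \eqref{mult} we then get $\theta(xs)=\theta(x)\theta(s)$.

Let $\phi\colon k\langle X\rangle\to B$ be the algebra homomorphism with
$\phi(x)=\theta(x)$ for $x\in X$, and write $\bar w$ for the image in $S$ of
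a polynomial $w$. By induction on length, $\phi(w)=\theta(\bar w)$ for all
words $w$ of length at most $d$, and hence for all polynomials of degree at
most $d$. In particular $\phi(y)=\theta(0)=0$ for $y\in Y$. Therefore $\phi$
induces a homomorphism $S\to B$ extending $\theta$, and the resulting
homomorphism $M_3(S)\to M_3(B)$ extends $f$.
\end{proof}

The bound on the global dimension depends only on the triangular shape of
$A$. The argument is the usual one, as given for example in
\cite[\S3.1]{OAI}.

\begin{proposition}\label{gldim}
The algebra $A$ has global dimension $\leqslant2$.
\end{proposition}

\begin{proof}
For a right $A$-module $N$ put $N_i=NE_{ii}$, and let $\Omega N$ be the
kernel of the multiplication map
\[
\bigoplus_i N_i\otimes_kE_{ii}A~\longrightarrow~N.
\]
This map is onto and its source is projective. Suppose that $N_i=0$ for
$i<m$. Since $A$ is upper triangular with scalars on the diagonal, the $j$th
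component of the map, for $j\leqslant m$, is the isomorphism
$N_j\otimes_kk\to N_j$. So $(\Omega N)_j=0$ for $j\leqslant m$. Taking
$m=1,2,3$ in turn, we find that $\Omega^3N=0$ for every $N$, and so
$\Omega^2N$ is projective. For left modules, reverse the order of the
indices.
\end{proof}

This completes the proof of the theorem of Neeman, Ranicki and Schofield. One
of their uses for it is to produce localizations $R\to L$ which are not
\emph{stably flat}, that is, which have $\Tor^R_i(L,L)\neq0$ for some $i>0$.
Their deduction \cite[Lemma 1.4]{NRS} applies to $A$, and we include it for
completeness.

\begin{corollary}\label{flat}
If $S$ has left or right global dimension $\geqslant3$, then the injective
universal localization $A\to M_3(S)$ is not stably flat.
\end{corollary}

\begin{proof}
Put $L=M_3(S)$. By the uniqueness of factorizations, $A\to L$ is an
epimorphism of rings. Equivalently, multiplication $L\otimes_AL\to L$ is
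bijective \cite[Chapter XI, \S1]{St}. Suppose that $\Tor_i^A(L,L)=0$ for all
$i>0$, and let $N$ be a right $L$-module. A free $L$-resolution of $N$ then
computes $\Tor^A_*(N,L)$, and it is unchanged by $-\otimes_AL$. Hence
$N\otimes_AL\cong N$ and $\Tor_i^A(N,L)=0$ for $i>0$. It follows that
$-\otimes_AL$ carries a projective $A$-resolution of $N$ of length $2$ to a
projective $L$-resolution of $N$. So $L$, and by Morita equivalence $S$, has
right global dimension $\leqslant2$. The argument on the left is the same.
\end{proof}

\section{The quiver construction}

We keep the notation $S$, $X$, $Y$, $d$, and put $n=d+1$. In \cite{NRS} the
number $d$ is the largest degree of a relation, but any bound $d\geqslant1$
will do.

The algebra of \cite[Theorem 1.3]{NRS} is the finite dimensional algebra
\[
C~=~\bigoplus_{1\leqslant i\leqslant j\leqslant n}S_{j-i}E_{ij}
~\subseteq~M_n(S),
\]
with triangular units $E_{ij}$.

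\begin{theorem}\label{image}
The inclusion $C\subseteq M_n(S)$ is the universal localization at
$\sigma=\{E_{12},\dots,E_{n-1,n}\}$, and $C$ has global dimension
$\leqslant n-1$.
\end{theorem}

\begin{proof}
The entries of $C$ in positions $(1,2)$, $(2,n)$ and $(1,n)$ are again $S_1$,
$S_{d-1}$ and $S_d$. So \eqref{slide} and \eqref{mult} hold in $C$ with $n$ in
place of the index $3$, and the proof of Theorem \ref{main} applies, with
inverses $E_{i+1,i}$ and with $\theta=f_{1n}$. The proof of Proposition
\ref{gldim} gives $\Omega^nN=0$ for every $C$-module $N$.
\end{proof}

The algebra of \cite[Theorem 1.1]{NRS} is defined by a quiver $Q$ with
vertices $1,\dots,n$. For each $m<n$ there are arrows $e_m$ and $a_{m,x}$
$(x\in X)$ from $m$ to $m+1$, and paths are composed from left to right. Let
$e_{ii}$ be the trivial path at $i$, and put $e_{ij}=e_i\cdots e_{j-1}$ for
$i<j$. For a word $w=x_1\cdots x_r$ in $X$, with $0\leqslant r\leqslant d$, put
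\[
w'~=~a_{1,x_1}\cdots a_{r,x_r}\,e_{r+1,n},
\]
and extend $w\mapsto w'$ linearly to polynomials of degree at most $d$. Let
$\Lambda$ be the path algebra of $Q$ modulo the relations
\begin{align}
a_{1,x}\,e_{2,n}~&=~e_{1,m}\,a_{m,x}\,e_{m+1,n}
 &&(1<m<n,\ x\in X),\label{copies}\\
y'~&=~0 &&(y\in Y).\label{rels}
\end{align}
It is finite dimensional, as $Q$ is finite and has no oriented cycles, and
the $e_{ij}$ are triangular units. There is a homomorphism
\[
\pi\colon\Lambda\to M_n(S),\qquad e_{ij}\mapsto E_{ij},\qquad
a_{m,x}\mapsto xE_{m,m+1},
\]
because these assignments send both sides of \eqref{copies} to $xE_{1n}$, and
send $y'$ to $\bar yE_{1n}=0$.

The calculation in the next proof is that of \cite{NRS}. By making it in an
arbitrary $\sigma$-inverting algebra, we avoid having to find a presentation
of a corner of $\sigma^{-1}\Lambda$.

\begin{theorem}\label{quiver}
The homomorphism $\pi$ is the universal localization at
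$\sigma=\{e_1,\dots,e_{n-1}\}$. Thus $\sigma^{-1}\Lambda\cong M_n(S)$.
\end{theorem}

\begin{proof}
As before, $\pi$ is $\sigma$-inverting, and its image generates $M_n(S)$
together with the inverses $E_{i+1,i}$. So a $\sigma$-inverting
$f\colon\Lambda\to T$ factors through $\pi$ in at most one way.

To find a factorization we may assume, by Lemma \ref{units}, that $T=M_n(B)$
and that $f$ is $k$-linear with $f(e_{ij})=E_{ij}$. Then
$f(a_{m,x})=b_{m,x}E_{m,m+1}$ for some $b_{m,x}\in B$. Relation
\eqref{copies} gives $b_{m,x}=b_{1,x}$, and \eqref{rels} then says that the
substitution $x\mapsto b_{1,x}$ kills $Y$. This substitution therefore
defines a homomorphism $\phi\colon S\to B$. Finally $f=M_n(\phi)\circ\pi$,
since the two sides agree on vertices and arrows.
\end{proof}

\begin{proposition}\label{gldimquiver}
The algebra $\Lambda$ has global dimension $\leqslant2$.
\end{proposition}

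\begin{proof}
As in \cite{NRS}, the point is that every relation starts at the vertex $1$.
Thus $\Lambda'=\Lambda/\Lambda e_{11}\Lambda$ is the path algebra of a quiver
without relations, and so is hereditary. No arrow ends at $1$, so
$\Lambda e_{11}\Lambda=e_{11}\Lambda$, and $\Lambda'\cong(1-e_{11})\Lambda$ is
projective as a right $\Lambda$-module. Hence right $\Lambda'$-modules have
projective dimension $\leqslant1$ over $\Lambda$.

For any right $\Lambda$-module $N$, form $\Omega N$ as in Proposition
\ref{gldim}. The case $m=1$ of that argument shows that $\Omega N$ is killed
by $e_{11}$, so it is a $\Lambda'$-module. Therefore $N$ has projective
dimension $\leqslant2$. The left and right global dimensions of a finite
dimensional algebra agree, so this suffices.
\end{proof}

\begin{remark}
To compare the constructions, take $S=k[x]/(x^d)$ with $d\geqslant2$. The
quiver $Q$ has $d+1$ vertices, and its $2^{d-1}$ paths from the second vertex
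to the last remain linearly independent in $\Lambda$. The algebra of Section
1 is
\[
A~=~\begin{pmatrix} k&k+kx&S\\ 0&k&S\\ 0&0&k\end{pmatrix},
\]
of dimension $2d+5$. Since $S$ has infinite global dimension, Corollary
\ref{flat} shows that $A\to M_3(S)$ is not stably flat. For $d=2$ this is the
transpose of the example in \cite[Remark 2.13]{NRS}.
\end{remark}

\end{document}
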